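# Annealed Parallel Glauber Dynamics and Power Iteration Miss the Algorithmic Threshold for Tensor PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral methods solve order-$k$ tensor PCA at signal-to-noise ratio $\lambda\gtrsim N^{(k-2)/4}$. Randomly initialized local algorithms have long been conjectured to need $\lambda\approx N^{(k-2)/2}$. Known proofs of failure at that scale either use a specially constructed initialization or cover at most $N^{1/4}$ iterations. We prove the conjecture for two algorithms, for every $k\ge3$ and with the correct logarithmic factor. The first is Glauber dynamics with parallel updates under any bounded schedule of inverse temperatures. Its best possible recovery time is $\exp(\Theta(N\lambda^{-2/(k-2)}))$ throughout the superpolynomial regime. The second is tensor power iteration with i.i.d. noise. It needs superpolynomial time whenever $\lambda\ll(N/\log N)^{(k-2)/2}$, which proves a conjecture of Wu and Zhou.

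## 1 Introduction

Fix $k\ge3$. In the tensor PCA problem of Richard and Montanari [RM14], one must recover $x^\star\in\{\pm1\}^N$ from
$$Y=\lambda\sqrt N\,\theta^{\otimes k}+G,\qquad \theta\doteq x^\star/\sqrt N,$$
where $G$ is the symmetrization of a tensor $\widetilde G$ with i.i.d. $\mathcal N(0,1)$ entries. The Hamiltonian is $H(X)\doteq N^{-(k-1)/2}\langle Y,X^{\otimes k}\rangle$, and the correlation is $m(X)\doteq\langle x^\star,X\rangle/N$.

Global algorithms succeed in polynomial time above $\lambda_{\rm ALG}\asymp N^{(k-2)/4}$ [RM14, HSS15]. Local algorithms are predicted to fail from a cold start up to the square of this value [RM14, BGJ20, BMNW23]. Das and Schramm [DS26a, DS26b] recently showed that local chains do reach $\lambda_{\rm ALG}$ if one averages their trajectory. They expect that without averaging, no temperature schedule works below $N^{(k-2)/2}$.

Their result shows why a lower bound is delicate. A polynomially long trajectory can contain enough information to find $x^\star$, so failure cannot be blamed on a lack of information. Moreover, after $N^k$ steps there may be no unexplored randomness left in $G$ for a proof to use. We address the following question.

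> *Can a local algorithm that keeps only its current state compensate for a weak signal by running for longer?*

### 1.1 Our Results

Both results are governed by the quantity
$$B_\lambda\doteq N\lambda^{-2/(k-2)}.$$
Note that $B_\lambda\asymp\sqrt N$ at $\lambda_{\rm ALG}$, and that $B_\lambda\gg\log N$ exactly when $\lambda\ll(N/\log N)^{(k-2)/2}$.

Our first algorithm applies the Glauber update at all sites simultaneously [Lit74]. Write $\partial_iH(X)\doteq\frac12[H(X_{\neg i},+1)-H(X_{\neg i},-1)]$.

> **Algorithm 1 (Annealed Parallel Glauber Dynamics).** Draw $X_0$ uniformly from $\{\pm1\}^N$. Given $X_t$, draw the spins of $X_{t+1}$ independently, with means $\tanh(\beta_t\partial_iH(X_t))$.

**Theorem 1.1 (Informal).** *Let $\lambda$ exceed a large constant, and let $B_\lambda\gg\log N$. Under every schedule with $\beta_t=O(1)$, with high probability Algorithm 1 has $|m(X_t)|\lesssim\lambda^{-1/(k-2)}$ for $e^{cB_\lambda}$ steps. A periodic schedule attains constant correlation within $e^{CB_\lambda}$ steps.*

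The bound on $\beta_t$ may be any constant, so no high temperature assumption is made. If $B_\lambda\gg\log^2N$, the lower bound holds even for schedules chosen adaptively with knowledge of $Y$ and $x^\star$.

Our second algorithm uses no randomness after its initialization. As in [HHYC22, WZ24], it is run on $\widetilde Y=\lambda\sqrt N\theta^{\otimes k}+\widetilde G$, where $\theta$ may be any unit vector.

> **Algorithm 2 (Tensor Power Iteration).** Draw $x_0$ uniformly from the unit sphere, and set $x_{t+1}=\widetilde Y[x_t^{\otimes(k-1)}]/\|\widetilde Y[x_t^{\otimes(k-1)}]\|$.

**Theorem 1.2 (Informal).** *If $B_\lambda\gg\log N$, then with high probability Algorithm 2 has correlation $o(1)$ with $\theta$ for $\exp(c\min\{B_\lambda,N^{1/100}\})$ steps.*

Wu and Zhou [WZ24] proved polynomial-time convergence for $B_\lambda\ll\log N$, and conjectured in their Remark 2.1 that superpolynomial time is needed for $B_\lambda\gg\log N$. Theorem 1.2 proves this conjecture. In particular, the exponent $\frac{k-2}2$ predicted in [RM14] is correct for every polynomial number of iterations.

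### 1.2 Prior Work

**Lower bounds for Markov chains.** Ben Arous, Gheissari and Jagannath [BGJ20] proved that Langevin dynamics is trapped below the exponent $\frac{k-2}2$ when started from a Gibbs measure of the disorder. They conjectured the same for a uniform start; see also [BMNW23]. For planted clique, failure of the Metropolis process from its natural start was proved in [CMZ23].

**Power iteration.** Huang, Huang, Yang and Cheng [HHYC22] analyzed a constant number of steps, and Wu and Zhou [WZ24] reached $N^{1/(2k-2)}$ steps. Both use Gaussian conditioning [BM11, Bol14] along the entire trajectory, which limits the time horizon.

**Techniques.** We beat a union bound over starting points by solving many instances at once. This idea comes from the study of random oracles with advice and of direct product theorems [Unr07, IK10]. Following short expanding curves is standard in chaotic dynamics [CD09], as is approximating them by polynomials [Yom87]. Lemma 3.1 is a simple case of the change of measure in [DS26a].

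### 1.3 Discussion and Open Problems

We do not settle the conjecture of [BGJ20] for Langevin dynamics, or its analogue for single-site Glauber dynamics. Algorithm 1 has the same local update rule as the latter, but it is not reversible for the Gibbs measure. Our proof uses the fact that two copies of it separate in constant time at every fixed temperature. The reversible chains are expected to age at low temperature instead.

Deterministic power iteration on the symmetrized tensor also remains open. Simulations with $N\le1000$ suggest that it performs better [OTR21]. Theorem 1.1 shows that symmetrization gives no polynomial gain to its noisy counterpart on the hypercube.

**Organization.** Section 2 sketches the proofs and Section 3 fixes notation. Sections 4 and 5 prove Theorem 1.1. Section 6 proves Theorem 1.2 and is independent of Sections 4 and 5.

## 2 Proof Sketch

### 2.1 Many Trials against One Union Bound

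We never condition on a long trajectory. Instead we treat its state $x$ at time $t$ as adversarial, at the price of a union bound over $2^N$ states, and study only the next $O(\log N)$ steps.

A correlation of order $\sqrt{u/N}$ has probability about $e^{-u}$, which is far too large for this union bound. We therefore run about $N/u$ independent trials from $x$. If one trial has a noticeable chance of reaching such a correlation, then all of them do so with probability $e^{-O(N)}$. But the trials together evaluate the local field at fewer than $\varepsilon N$ points, so Gaussian conditioning applies to them and gives a smaller upper bound.

### 2.2 Chaos Supplies Fresh Starting Points

This argument needs each trial to escape the span of the points already visited. We call $x$ *chaotic* if runs from $x$ quickly become almost orthogonal to each other and to their own past. Concentration of measure shows that a run from a chaotic state escapes any subspace of dimension $\varepsilon N$. The influence of the revealed information then contracts geometrically. The same trials show that chaotic states lead to chaotic states, which closes the induction.

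### 2.3 Drawing Trials from the Initialization

Power iteration has no fresh randomness, so its trials must come from $x_0$. We place $x_0$ on a great circle and follow the image of this circle. It is stretched at every step, and short pieces of it are almost polynomial curves, so they have short descriptions. One such piece soon contains many almost orthogonal points, and these serve as the trials.

## 3 Notation and Preliminaries

Put $p\doteq k-1$. Schedules take values in $[0,\bar\beta]$ for a fixed $\bar\beta\ge1$. Constants $c,C$ depend only on $k$ and $\bar\beta$, and $N$ is large. We write $\|\cdot\|$ for Euclidean and Frobenius norms, $T[\phi]$ for contraction, and $\|T\|_{\rm inj}$ for the supremum of $T[w_1\otimes\dots\otimes w_k]$ over unit vectors. The point $y^{\sim i}$ is $y$ with coordinate $i$ flipped.

We freely use Gaussian concentration, isoperimetry and the Poincaré inequality, together with the usual net bounds for Gaussian matrices and tensors [BLM13, Ver18]. We also use three further facts.

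* **(F1)** [BLM13, Theorem 6.7 and its proof]. If $y$ has independent two-valued coordinates and $\sum_i(f(y)-f(y^{\sim i}))_+^2\le v$ everywhere, then $\mathbb Ee^{s(f-\mathbb Ef)}\le e^{s^2v/2}$ for $s\ge0$.
* **(F2)** [Mar86]. Any measure $\tilde\nu$ can be coupled to a product measure $\nu$ on $N$ coordinates so that the expected fraction of disagreements is at most $\sqrt{\mathrm{KL}(\tilde\nu\|\nu)/2N}$.
* **(F3)** [Geb41]. If $Z,Z'$ are jointly Gaussian with correlation $\varrho$, then $f(Z)$ and $f'(Z')$ have correlation at most $|\varrho|$ in absolute value.

### 3.1 The Local Field

We rescale states to unit vectors $x=X/\sqrt N\in\Omega\doteq\{\pm N^{-1/2}\}^N$, so that $m(x)=\langle\theta,x\rangle$. For $h\in\mathbb R^N$, let $\nu_\beta(h)$ be the product measure on $\Omega$ under which $\sqrt Ny_i$ has mean $\tanh(\beta\sqrt{kN}h_i)$.

Put $\mathsf D_if(x)\doteq(f(x)-f(x^{\sim i}))/2x_i$. For a symmetric $j$-tensor $T$, the binomial theorem gives
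$$\mathsf D_i\langle T,x^{\otimes j}\rangle=\sum_{l=1}^j\binom jl(-2x_i)^{l-1}\,T[x^{\otimes(j-l)}\otimes e_i^{\otimes l}].\tag{3.1}$$
Thus Algorithm 1 draws $x_{t+1}\sim\nu_{\beta_t}(h(x_t))$ with field $h=g+h_{\rm sig}+h_{\rm diag}$. Here
$$g(x)\doteq\sqrt{k/N}\,G[x^{\otimes p}],\qquad h_{\rm sig}(x)_i=\sqrt k\,\lambda\,\tilde m_i^{\,p}\,\theta_i\quad\text{for some }|\tilde m_i-m(x)|\le2/N,$$
and $h_{\rm diag}$ is $(kN)^{-1/2}$ times the terms $l\ge2$ of (3.1) for $T=G$.

For a unit vector $w$, the Gaussian $\langle w,h_{\rm diag}(x)\rangle$ has standard deviation at most $C/N$. By a net argument, the event
$$\mathcal E\doteq\Big\{\|G\|_{\rm inj}\le C\sqrt N,\ \max_x\|h_{\rm diag}(x)\|\le C/\sqrt N\Big\}$$
has probability at least $1-e^{-N}$.

For a map $\sigma:\Omega\to\mathbb R^N$, the *$\sigma$-chain* is the chain with field $g+\sigma$. Its law given $G$ is denoted $P^\sigma$.

**Lemma 3.1 (Removing the Diagonal Term).** *On $\mathcal E$, every event $A$ determined by $n$ steps from a given start satisfies $P^{\sigma+h_{\rm diag}}(A)\le e^{Cn}P^\sigma(A)^{1/2}$.*

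*Proof.* If the mean of a spin changes from $\tanh a$ to $\tanh(a+d)$, the likelihood ratio has second moment $1+\sinh^2d/\cosh^2(a+d)\le e^{d^2}$. Each step therefore contributes a factor of at most $\exp(k\bar\beta^2N\|h_{\rm diag}\|^2)\le e^C$. Now apply Cauchy–Schwarz. ∎

### 3.2 One Update in a Gaussian Field

The following lemma is proved in Appendix A.

**Lemma 3.2.** *Let $h\sim\mathcal N(\mu,\Sigma/N)$ with $\Sigma\preceq kI$, and let $y\sim\nu_\beta(h)$. Put $\Delta\doteq\|\mu\|+N^{-1/2}(1+\|\Sigma-I\|)$.*

1. *If $f$ is a maximum of functions $f_\alpha$ with $\|\mathsf Df_\alpha\|\le1$ everywhere, then $\mathbb P[f(y)\ge\mathbb Ef(y)+t]\le e^{-cNt^2}$.*
2. *We have $\|\mathbb Ey\|\le C\|\mu\|$, $\|\mathrm{Cov}(y)\|_{\rm op}\le C/N$ and $\|\mathrm{Cov}(y^{\otimes p})\|_{\rm op}\le C\Delta^2/N$.*
3. *We have $\|\mathbb Ey^{\otimes p}-(\mathbb Ey)^{\otimes p}-\mathbf 1_{p=2}\,I/N\|\le C\Delta/\sqrt N$.*
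4. *For $x\in\Omega$, we have $|\langle x,\mathbb Ey\rangle|\le C(|\langle x,\mu\rangle|+\Delta^2)$.*

## 4 Exploring the Disorder

In this section $\varepsilon>0$ is a small constant and $N^{-1/2}\le\omega\le\sqrt\varepsilon$. The map $\sigma$ is deterministic, with $\max_x\|\sigma(x)\|\le\omega$. Constants do not depend on $\varepsilon$.

### 4.1 Histories and Exposure

For a $p$-tensor $\phi$, define $A_\phi T\doteq\sqrt k\,T[\phi]$ on symmetric $k$-tensors, and write $A_x$ for $A_{x^{\otimes p}}$. Then $g(x)=N^{-1/2}A_xG$ and
$$A_yA_x^*=\langle x,y\rangle^pI+p\langle x,y\rangle^{p-1}xy^\top.\tag{4.1}$$

An *exploration* queries $g$ at a sequence of points. Each point is chosen using earlier answers and randomness independent of $G$. The *history* is everything seen so far.

Given a history, let $V$ be the span of the queried points $x$. Let $P$ be the projection onto the sum of the ranges of their operators $A_x^*$, and put $\bar G\doteq PG$. By Gaussian conditioning, $\bar G$ is determined by the history, and $G-\bar G$ is conditionally a standard Gaussian on $\ker P$.

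Define the linear map $\mathcal T\phi\doteq N^{-1/2}(A_\phi\bar G,A_\phi P)$, and set
$$e(x)\doteq\|\mathcal Tx^{\otimes p}\|,\qquad a(x)\doteq N^{-1/2}|\langle x,A_x\bar G\rangle|\le e(x),\qquad v(x)\doteq\|P_Vx\|.$$
We call $e(x)$ the *exposure* of $x$. Conditionally on the history, $g(x)+\sigma(x)$ is Gaussian with $\Sigma=I+pxx^\top-A_xPA_x^*$. Hence Lemma 3.2 applies to it with $\Delta\le C(e(x)+\omega)$.

Resampling the component $PG$ produces a standard Gaussian tensor that is independent of the history. Its field $\hat g$ satisfies
$$\mathbb E\big[\|g(x)-\hat g(x)\|^2\mid\text{history}\big]=e(x)^2.\tag{4.2}$$

Call a history *tame* if it has at most $\varepsilon N$ queries, $\|\bar G\|^2\le2\varepsilon N^2$, $\|\bar G\|_{\rm inj}\le K\sqrt N$ and, when $p=2$, $\|A_I\bar G\|\le KN$.

**Lemma 4.1 (Tame Histories).** *For a suitable $K=K(k)$, all histories of an exploration with at most $\varepsilon N$ queries are tame, except with probability $e^{-5N}$. For a tame history,*
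$$\|\mathcal T\|^2\le C\varepsilon N,\qquad\|\mathcal T(w_1\otimes\dots\otimes w_p)\|\le C\prod_i\|w_i\|,\qquad\|\mathcal TI\|\le C\sqrt N\ \text{ if }p=2,\tag{4.3}$$
$$e(x)\le Cv(x),\qquad\|A_xP\|_{\rm op}\le Cv(x).\tag{4.4}$$

*Proof.* The variable $\|\bar G\|^2$ is dominated by a $\chi^2$ variable with at most $\varepsilon N^2$ degrees of freedom. Since $\bar G$ is a conditional expectation of $G$, Jensen's inequality gives
$$\mathbb Ee^{\sqrt N\|\bar G\|_{\rm inj}}\le\mathbb Ee^{\sqrt N\|G\|_{\rm inj}}\le e^{CN}.$$
Likewise $\mathbb Ee^{\|A_I\bar G\|}\le e^{CN}$. Markov's inequality and a union bound over the queries prove the first claim.

For (4.3), use $\|\mathcal T\|^2=\frac kN(\|\bar G\|^2+\operatorname{rank}P)$ and $\|A_\phi P\|^2\le kN\|\phi\|^2$.

For (4.4), note that a tensor in the range of $P$ vanishes when two of its arguments lie in $V^\perp$. So $A_{x-P_Vx}P=0$. Expanding $x^{\otimes p}-(x-P_Vx)^{\otimes p}$ gives both bounds. ∎

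From now on, "except with probability $\alpha$" in a statement about an exploration has the following meaning. Given the current history, the probability that all ensuing histories are tame and the statement fails is at most $\alpha$.

### 4.2 Contraction of the Exposure

**Lemma 4.2 (One Step).** *Query $x$ and draw $y\sim\nu_\beta(g(x)+\sigma(x))$. Let primes denote quantities computed after this query. Put $\rho\doteq e(x)+\omega$ and $\zeta\doteq\omega+\rho(\rho+\sqrt\varepsilon)$. Except with probability $Ce^{-N\omega^2}$,*
$$|m(y)|\le C\rho,\qquad v'(y)\le C(\rho+\sqrt\varepsilon),\qquad e'(y)\le C(a(x)+\zeta),\qquad a'(y)\le C\zeta.$$

*Proof.* The space $V'=V+\mathbb Rx$ is known before the query. Parts 1, 2 and 4 of Lemma 3.2 give the first two bounds, and also
$$|\langle x,y\rangle|\le C(a(x)+\omega+\rho^2)\le C\rho.\tag{4.5}$$

We next bound the exposure of $y$ to the old history. By (4.3) and Lemma 3.2,
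$$\mathbb Ee(y)\le\|\mathcal T\mathbb Ey^{\otimes p}\|+\|\mathcal T\|\,\|\mathrm{Cov}(y^{\otimes p})\|_{\rm op}^{1/2}\le C(\rho^2+N^{-1/2}+\sqrt\varepsilon\rho).$$
The function $e$ is the maximum of $f_\alpha(y)=\langle\alpha,\mathcal Ty^{\otimes p}\rangle$ over unit $\alpha$. By (3.1) and (4.3), $\|\mathsf Df_\alpha\|\le C$. So $e(y)\le C\zeta$ with the required probability.

It remains to handle the new query. Let $R\doteq P'-P$, and let $\Pi$ project onto the range of $A_x^*$. We have $\operatorname{rank}R\le N=\operatorname{Tr}\Pi P'$ and $A_xA_x^*\succeq I$. Therefore
$$\|(I-\Pi)R\|^2=\operatorname{rank}R-\operatorname{Tr}\Pi R\le\operatorname{Tr}\Pi P\le\|A_xP\|^2\le Ne(x)^2.$$
Conditionally, $RG$ is a standard Gaussian on the range of $R$. So we may assume $\|RG\|\le3\sqrt N$ and $\|(I-\Pi)RG\|\le2\sqrt N\rho$.

The range of $(I-\Pi)R$ lies in that of $P'$. By (4.4), this part of $R$ contributes at most $Cv'(y)\rho\le C\zeta$ to $e'(y)$ and to $a'(y)$.

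For the other part, write $\Pi RG=A_x^*w$ with $\|w\|\le3\sqrt N$. By (4.1),
$$\|A_y\Pi RG\|+\|A_y\Pi R\|\le C\sqrt N|\langle x,y\rangle|,\qquad|\langle y,A_y\Pi RG\rangle|\le C\sqrt N\langle x,y\rangle^2.$$
Combining these bounds with (4.5) finishes the proof. ∎

**Corollary 4.3 (Forgetting the History).** *There are constants $\gamma>0$ and $C_1\ge1$ with the following property. Suppose $\sqrt\varepsilon\le\gamma$ and $v(x)\le\gamma$, and explore $j\ge1$ steps of the $\sigma$-chain from $x$. Except with probability $Cje^{-N\omega^2}$, the last state $y_j$ satisfies, at the moment it is drawn,*
$$|m(y_j)|\le C_1\big(2^{-j}v(x)+\omega\big),\qquad v(y_j)\le C_1\big(2^{-j}v(x)+\sqrt\varepsilon\big).$$

*Proof.* Let $C$ be the constant of Lemma 4.2. Let $E_i$ be the value of $e+4Ca$ at the $i$-th state. The lemma gives $E_{i+1}\le E_i/4+C(1+4C)\zeta$. Hence $E_{i+1}\le E_i/2+C'\omega$ as long as $E_i+\sqrt\varepsilon$ is below a small constant. By (4.4), $E_0\le C'v(x)$. So for small $\gamma$, induction gives $E_i\le C'2^{-i}v(x)+2C'\omega$. The first two bounds of Lemma 4.2 now give the claim. ∎

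### 4.3 Separation of Two Copies

Let $\vartheta\doteq\mathbb E\tanh^2(k\bar\beta Z)<1$, where $Z\sim\mathcal N(0,1)$. Fix an integer $\ell$ and put $\delta\doteq2\vartheta^{2^\ell-1}$. For two independent runs $(y_j)$ and $(y'_j)$ of the $\sigma$-chain from the same state $x$, define
$$O\doteq\max\Big\{|\langle y_\ell,y'_\ell\rangle|,\ \max_{j<\ell}|\langle y_j,y_\ell\rangle|\Big\}.$$

**Lemma 4.4.** *Suppose $\varepsilon$ is small in terms of $\ell$, and $v(x)\le2C_1\sqrt\varepsilon$. Then $O\le\delta$, except with probability $C\ell e^{-N\omega^2}$.*

*Proof.* Explore the two runs in lockstep. Let $v_j$ be the larger of $v(y_j)$ and $v(y_j')$ just before these two points are queried. Applying Lemma 3.2 and (4.4) to each run gives $v_{j+1}\le C(v_j+\sqrt\varepsilon)$. So $v_j\le C_\ell\sqrt\varepsilon$ for all $j\le\ell$. In particular, $|\langle y_j,y_\ell\rangle|\le v_\ell\le\delta$ for $j<\ell$.

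Let $q_j\doteq\langle y_j,y_j'\rangle$. Given the two fields, $q_{j+1}$ is an average of independent signs, and its mean is a $C$-Lipschitz function of the fields. By Hoeffding's inequality and Gaussian concentration, we may assume that $q_{j+1}$ is within $C\omega$ of its expectation given the history.

By (4.2), replacing both fields by $\hat g$ changes this expectation by at most $C(v_j+\omega)$. By (4.1), the $i$-th coordinates of $\sqrt N\hat g(y_j)$ and $\sqrt N\hat g(y_j')$ are centered, with variance at most $k$ and correlation at most $q_j^2+p/N$ in absolute value. So (F3) gives
$$|q_{j+1}|\le\vartheta q_j^2+C_\ell\sqrt\varepsilon.$$
Without the last term this recursion yields $|q_\ell|\le\delta/2$. The claim follows for small $\varepsilon$. ∎

## 5 The Escape Time of Parallel Glauber Dynamics

The next two theorems are the formal version of Theorem 1.1.

**Theorem 5.1 (Trapping under Every Schedule).** *There are $c,C>0$ such that the following holds. Let $\lambda\ge1$ and $C\log N\le u\le cB_\lambda$. For every deterministic schedule in $[0,\bar\beta]$, Algorithm 1 satisfies*
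$$\mathbb P\Big[\max_{t\le e^u}|m(X_t)|>C\sqrt{u/N}\Big]\le e^{-u}.$$
*If also $u\ge C\log^2N$, the same holds when $\beta_t\in[0,\bar\beta]$ is an arbitrary function of $Y,x^\star,X_0,\dots,X_t$.*

**Theorem 5.2 (A Matching Schedule).** *There are $c,C>0$ such that the following holds for $\lambda\ge C$. Repeat one step at $\beta=0$ followed by $\lceil\log_2N\rceil$ steps at $\beta=1$. With probability $1-o(1)$, Algorithm 1 reaches $m(X_t)\ge c$ within $N^Ce^{CB_\lambda}$ steps.*

### 5.1 Chaotic States Escape Every Subspace

Fix the schedule and a map $\sigma$ as in Section 4. Given $G$, call $x$ *chaotic at time $t$* if two runs started from $x$ at time $t$ have $O>\delta$ with probability at most $\delta$.

**Lemma 5.3.** *Choose $\ell$ large and then $\varepsilon$ small. Fix $G\in\mathcal E$, a chaotic state $x$, and a subspace $V$ with $\dim V\le\varepsilon N$. With $P^\sigma$-probability at least $1-e^{-\varepsilon N}$, the projection of $y_\ell$ onto $V+\operatorname{span}(y_0,\dots,y_{\ell-1})$ has norm at most $\gamma$.*

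*Proof.* We first show that, if $f(y_0,\dots,y_\ell)$ is $1$-Lipschitz in each argument, then
$$P^\sigma[f>\mathbb Ef+\delta]\le e^{-5\varepsilon N}.\tag{5.1}$$
Suppose not, and let $\tilde y$ be the path conditioned on this event. By the chain rule, the expected relative entropies of its steps with respect to the transition kernel sum to at most $5\varepsilon N$.

We couple $\tilde y$ to $y$ one step at a time. Use (F2) to couple $\tilde y_{j+1}$ to an unconditioned step from $\tilde y_j$. Then couple that step coordinatewise to a step from $y_j$. On $\mathcal E$, the two fields differ by at most $C\|y_j-\tilde y_j\|+2\omega$. The expected fractions $d_j$ of disagreements therefore satisfy $d_0=0$ and $d_{j+1}\le C(\sqrt\varepsilon+\sqrt{d_j})$. For small $\varepsilon$ this gives $\mathbb Ef(\tilde y)\le\mathbb Ef(y)+\delta$, a contradiction.

Since $x$ is chaotic, $\mathbb E|\langle y_j,y_\ell\rangle|\le2\delta$ for $j<\ell$, and $\|\mathbb Ey_\ell\|^2=\mathbb E\langle y_\ell,y_\ell'\rangle\le2\delta$. Put $U_j\doteq V+\operatorname{span}(y_0,\dots,y_j)$. Apply (5.1) to these overlaps, and to linear forms in a $\frac12$-net of the unit sphere of $U_0$. With probability at least $1-e^{-2\varepsilon N}$,
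$$\max_{j<\ell}|\langle y_j,y_\ell\rangle|\le3\delta,\qquad\|P_{U_0}y_\ell\|\le5\sqrt\delta.$$

Next we show that each $y_j$ stays away from $U_{j-1}$. The field has bounded norm, so half of the spins in each step have means bounded away from $\pm1$. Hence every transition probability is at most $e^{-c_1N}$.

Cover the unit ball of $U_{j-1}$ by $(3/c_2)^{2\varepsilon N}$ balls of radius $c_2$. The points of $\Omega$ within $2c_2$ of one center form a set of Hamming diameter at most $4c_2^2N$. For a small constant $c_2$ independent of $\ell$, and for small $\varepsilon$, at most $e^{c_1N/2}$ points of $\Omega$ therefore lie within $c_2$ of $U_{j-1}$. So $\operatorname{dist}(y_j,U_{j-1})\ge c_2$ for all $1\le j<\ell$, with probability at least $1-\ell e^{-c_1N/2}$.

On these events, Gram–Schmidt gives
$$\|P_{U_j}y_\ell\|\le\|P_{U_{j-1}}y_\ell\|+c_2^{-1}\big(3\delta+\|P_{U_{j-1}}y_\ell\|\big).$$
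Hence $\|P_{U_{\ell-1}}y_\ell\|\le C^\ell\sqrt\delta$. This is at most $\gamma$ for large $\ell$, because $\delta$ is doubly exponentially small in $\ell$. ∎

We now fix $\ell$ and $\varepsilon$ so that all of the above results apply.

### 5.2 Chaos Regenerates

Let $C\log N\le u\le cN$, and set
$$n\doteq\ell+\lceil\log_2N\rceil,\qquad\omega\doteq8\sqrt{u/N},\qquad\eta\doteq2C_1\omega.$$
Call a state *bad at time $t$* if it has $|m|>\eta$ or is not chaotic at time $t$.

**Proposition 5.4.** *Fix $t$ and $x$. Let $\mathcal B$ be the set of $G\in\mathcal E$ for which $x$ is chaotic at time $t$ and*
$$P^\sigma[x_{t+n}\text{ is bad at time }t+n\mid x_t=x]>e^{-8u}.$$
*Then $\mathbb P[\mathcal B]\le2e^{-3N}$.*

*Proof.* Consider an exploration made of $r\doteq\lceil N/10u\rceil$ trials. Each trial runs the $\sigma$-chain for $n$ steps from $x$ at time $t$, giving states $y_0,\dots,y_n$. It then samples $O$ from $y_n$. The total number of queries is $r(n+2\ell)\le\varepsilon N$.

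Say that a trial *fires* if both of the following hold.

1. We have $v(y_\ell)\le\gamma$ at the moment $y_\ell$ is drawn.
2. We have $|m(y_n)|>\eta$ or $O>\delta$.

Given any history satisfying the first condition, Corollary 4.3 and Lemma 4.4 exclude the second, except with probability $Cne^{-64u}\le e^{-50u}$. Together with Lemma 4.1, this gives
$$\mathbb P[\text{all trials fire}]\le e^{-50ur}+e^{-5N}\le2e^{-5N}.$$

Now fix $G\in\mathcal B$, so that the runs in different trials are independent. The second condition has probability at least $\delta e^{-8u}$. By Lemma 5.3, the first fails with probability at most $e^{-\varepsilon N}$, whatever the earlier trials did. So each trial fires with conditional probability at least $e^{-10u}$, and
$$\mathbb P[\text{all trials fire}]\ge\mathbb P[\mathcal B]\,e^{-10ur}\ge\mathbb P[\mathcal B]\,e^{-2N}.$$
Comparing the two bounds proves the proposition. ∎

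### 5.3 Proof of Theorem 5.1

Take $\sigma(x)\doteq h_{\rm sig}(x)\mathbf 1\{|m(x)|\le\eta\}$. Since $u\le cB_\lambda$, we have $\|\sigma(x)\|\le\sqrt k\lambda(2\eta)^p\le\omega$. Algorithm 1 agrees with the $(\sigma+h_{\rm diag})$-chain until $|m|$ first exceeds $\eta$. Also, $|m(x_0)|\le\eta$ with probability at least $1-e^{-3u}$. So it suffices to show that this chain is not bad at any time $1\le t\le e^u$.

First let $t\le n$. Apply Corollary 4.3 and Lemma 4.4 from the empty history, where $v(x_0)=0$. Averaged over $G$, the $\sigma$-chain is bad at time $t$ with probability at most $\delta^{-1}(e^{-50u}+e^{-5N})\le e^{-8u}$.

For later times, take a union bound in Proposition 5.4 over all $2^N$ states and all $t\le e^u$. Outside a set of $G$ of probability $2e^{-N}$, every chaotic state leads to a bad state $n$ steps later with $P^\sigma$-probability at most $e^{-8u}$.

Lemma 3.1 transfers both bounds to the $(\sigma+h_{\rm diag})$-chain, using Jensen's inequality for the first. So each $t$ is the first bad time with probability at most $e^{Cn-4u}\le e^{-3u}$. Summing over $t$ proves the first claim.

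For adaptive schedules, consider the $N^{O(n)}$ schedules of length $n+\ell$ with values in $N^{-1}\mathbb Z\cap[0,\bar\beta]$. Include all of them in the union bound, and call a state chaotic only if it is chaotic for each of them. On $\mathcal E$, rounding $\beta_t$ to this grid changes each transition probability by at most a constant factor. So the law of $n$ steps under any adaptive rule is at most $C^n$ times the sum of the laws under the grid schedules. These changes multiply the bounds above by $N^{O(n)}$, which is at most $e^{u/2}$ when $u\ge C\log^2N$. ∎

### 5.4 Proof of Theorem 5.2

Put $\omega\doteq M\sqrt{\max\{B_\lambda,\log N\}/N}$ for a large constant $M$. For $\lambda$ large, $\omega\le\frac12$. Fix $x_0$ with $m(x_0)\ge\omega$, and explore $\lceil\log_2N\rceil$ steps of the $h_{\rm sig}$-chain at $\beta=1$ from the empty history. Write $m_j=m(x_j)$, $v_j=v(x_j)$ and $\mu_j=\lambda m_j^p$.

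When $m_j\ge\omega$, each $h_{\rm sig}(x_j)_i/\theta_i$ is of order $\mu_j$, and $\mu_j\ge Mm_j$. By (4.2), (4.4) and Lemma 3.2, except with probability $Ce^{-N\omega^2}$,
$$m_{j+1}\ge c\min\{\mu_j,1\}-C(v_j+\omega),\qquad v_{j+1}\le C(v_j+\mu_j+\omega).$$

Suppose that $v_j\le(4C/c)m_j$ and that $m_j$ is below a small constant. For large $M$, the first inequality gives $m_{j+1}\ge\frac c2\min\{\mu_j,1\}$. If $\mu_j\ge1$, constant correlation has been reached. Otherwise $m_{j+1}\ge2m_j$ and $v_{j+1}\le2C\mu_j\le(4C/c)m_{j+1}$, so the induction continues. Constant correlation is therefore reached within $\lceil\log_2N\rceil$ steps.

For large $M$, Lemma 3.1 shows that Algorithm 1 started from $x_0$ also succeeds with probability $1-o(1)$. By Markov's inequality, with high probability $G$ is such that the success probability is at least $\frac12$ from a uniform point of $\{m\ge\omega\}$. This set has uniform measure at least $e^{-CN\omega^2}$. Each period of the schedule starts at an independent uniform point, so $Ne^{CN\omega^2}$ periods suffice. ∎

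## 6 Superpolynomial Trapping of Power Iteration

The following theorem is the formal version of Theorem 1.2.

**Theorem 6.1.** *There are $c,C>0$ such that, if $\log N\le L\le N^{1/100}$ and $0\le\lambda\le c(N/L)^{(k-2)/2}$, then Algorithm 2 satisfies*
$$\mathbb P\Big[\max_{t\le e^L}|\langle\theta,x_t\rangle|>C\sqrt{L/N}\Big]\le5e^{-L}.$$

Let $W$ be $N^{-1/2}\widetilde G$, viewed as an $N\times N^p$ matrix. We work on the event $\|W\|_{\rm inj}\le C$, which has probability at least $1-e^{-N}$.

We replace the signal by a deterministic smooth function $\chi$ satisfying
$$|\chi|\le\sqrt{L/N},\qquad|\chi'|\le\tfrac1{100},\qquad|\chi^{(j)}|\le C_jN^{(j-1)/2}.\tag{6.1}$$
Let $\mathsf n$ be a fixed smooth radial map into the unit ball, with $\mathsf n(v)=v/\|v\|$ for $\|v\|\ge\frac12$. Define
$$h(x)\doteq Wx^{\otimes p}+\chi(\langle\theta,x\rangle)\theta,\qquad F\doteq\mathsf n\circ h.$$
On the ball of radius $2$, we have $\|DF\|_{\rm op}\le\Lambda$ for a constant $\Lambda\ge2$, and $\|D^jF\|_{\rm op}\le C_jN^{(j-1)/2}$.

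Fix an integer $J$ with $1.2^{J+1}\ge2\Lambda$. Set $\tau\doteq N^{-1/10}$ and $R\doteq e^{C_RL}$, where the constant $C_R$ is chosen in Section 6.4.

### 6.1 Regular Points of the Evolving Curve

Let $x_0(s)$, $s\in\mathbb R$, be a fixed great circle with unit speed. Put $x_t(s)\doteq F^t(x_0(s))$ and $\ell_t(s)\doteq\|x_t'(s)\|$. The magnified curve at $(t,s)$ and its derivatives are
$$\Gamma(z)\doteq N\Big[x_t\Big(s+\frac z{N\ell_t(s)}\Big)-x_t(s)\Big],\qquad a_j\doteq\Gamma^{(j)}(0).$$
The *test vectors* at $(t,s)$ are $x_t(s)$, the vectors $a_1,\dots,a_J$, and the vectors $\Gamma(z)/\max\{1,\|\Gamma(z)\|\}$ for $|z|\le NR$.

We say that $s$ *passes at time $t$* if
$$|\langle W\phi,W\psi\rangle-\langle\phi,\psi\rangle|\le\tau\tag{6.2}$$
whenever $\phi,\psi$ are $p$-fold tensor products of test vectors and some factor of $\phi$ is $x_t(s)$. We call $s$ *$t$-regular* if it passes at times $0,\dots,t-1$.

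**Lemma 6.2 (Geometry at Regular Points).** *There is a constant $C_2$, independent of $R$, such that every $t$-regular $s$ satisfies the following.*

1. *We have $\|x_t(s)\|=1$, and $1.3\le\ell_{j+1}(s)/\ell_j(s)\le\Lambda$ for $j<t$.*
2. *We have $\|a_j\|\le1$ for $1\le j\le J$, and $\|\Gamma(z)-\sum_{j=1}^Ja_jz^j/j!\|\le|z|^{J+1}$ for $|z|\le1$.*
3. *If $s'$ is $t$-regular, $|s-s'|\le N^{-2}$ and $N^{C_2}\le\ell_t(s)|s-s'|\le R$, then $|\langle x_t(s),x_t(s')\rangle|\le C\tau$.*

*Proof.* Parts 1 and 2 hold at $t=0$. Suppose they hold at time $t$ and $s$ passes at time $t$. Write $x=x_t(s)$. By (6.2), $\|h(x)\|=1+O(\tau)$, so $\|F(x)\|=1$.

Let $Q$ project orthogonally to $h(x)$. For a test vector $w$, let $\psi_w$ be the derivative of $x^{\otimes p}$ in direction $w$. Then $\|\psi_w\|^2=p\|w\|^2+p(p-1)\langle x,w\rangle^2$ and $\langle\psi_w,x^{\otimes p}\rangle=p\langle x,w\rangle$. So (6.2) gives
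$$\|QW\psi_w\|=\sqrt p\,\|w-\langle x,w\rangle x\|+O(\sqrt\tau).\tag{6.3}$$
We have $D\mathsf n(h(x))=Q/\|h(x)\|$ and $|\chi'|\le\frac1{100}$. Since $a_1$ is a unit vector orthogonal to $x$, it follows that
$$\kappa\doteq\ell_{t+1}/\ell_t=\|DF(x)a_1\|\ge\sqrt p-0.02,\qquad\|DF(x)a_j\|\le\sqrt p+0.02.$$

The next magnified curve is given by $\Gamma_+(\kappa z)=\hat F(\Gamma(z))$, where $\hat F(v)\doteq N[F(x+v/N)-F(x)]$. The derivatives of $\hat F$ of orders $2$ to $J+1$ are $O(N^{-1/2})$. So for $2\le j\le J$, the new $a_j$ has norm at most $(\sqrt p+0.03)/\kappa^2\le1$.

Replacing $\Gamma$ by its Taylor polynomial changes $\hat F\circ\Gamma$ by at most $\Lambda|z|^{J+1}$. After this replacement, the derivative of order $J+1$ is $O(N^{-1/2})$. Hence the new remainder is at most $(\Lambda+1)\kappa^{-J-1}|z|^{J+1}\le|z|^{J+1}$. This proves parts 1 and 2.

For part 3, let $d_j\doteq\|x_j(s')-x_j(s)\|$. Start at the last time $j$ with $N\ell_j(s)|s-s'|\le\frac1{10}$. Part 2 gives $Nd_j\ge1/(20\Lambda)$, and at least $C_2\log N/\log\Lambda$ steps remain before time $t$.

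Let $w$ be the unit direction of the chord from $x_j(s)$ to $x_j(s')$. It is a bounded multiple of a test vector, and $|\langle x_j(s),w\rangle|=d_j/2$. The difference $h(x_j(s'))-h(x_j(s))$ is within $d_j/100+Cd_j^2$ of $d_jW\psi_w$. So (6.3) gives $d_{j+1}\ge1.2d_j$ as long as $d_j\le d_*$, for a small constant $d_*\le1/\Lambda$.

After $O(\log N)$ steps, the overlap $q_j\doteq\langle x_j(s),x_j(s')\rangle$ therefore lies in $[\frac12,1-d_*^2/2]$. From then on, (6.2) at $s$ and at $s'$ gives $q_{j+1}=q_j^p+O(\tau)$. After $O(\log N)$ further steps we have $|q_j|\le C\tau$, and this persists up to time $t$. ∎

### 6.2 Short Descriptions and Uniform Gaussian Estimates

Let $n=O(L)$ be large enough that $10NR\cdot1.3^{-n}\le1.2^{-n}\le N^{-J-3}$. Let $\mathbb G$ be a grid in $[-2,2]$ of mesh $(2\Lambda)^{-n}/N^2$.

A *seed* is a polynomial curve $\pi$ in $\mathbb R^N$ of degree at most $J$ whose coefficients have entries in $\mathbb G$. An *orbit* of the seed is a sequence $(F^j(\pi(z)))_{0\le j\le n}$ with $z\in\mathbb G$.

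**Lemma 6.3.** *Let $t\ge n$, and let $s$ be $t$-regular. There is a seed such that, whenever $\ell_t(s)|s'-s|\le10R$, one of its orbits is within $N^{-J-2}$ of $(x_{t-n+j}(s'))_{j\le n}$ at every step.*

*Proof.* At time $t-n$ we have $x_{t-n}(s')=x_{t-n}(s)+\Gamma(z)/N$ with $|z|\le1.2^{-n}$. Replace $\Gamma$ by its Taylor polynomial, and round the coefficients and $z$ to $\mathbb G$. By Lemma 6.2, the error is at most $2(2\Lambda)^{-n}$. It grows by a factor of at most $\Lambda^n$. ∎

A *probe* is a list of $J+2p+1$ orbits of one seed. Its *queries* are the tensors $y^{\otimes p}$ for the successive points $y$ of these orbits, followed by all $p$-fold products of their endpoints. There are $q=O(L)$ of them.

Given $r$ probes of one seed, orthonormalize their queries in order. When a query is linearly dependent on earlier ones, add a new direction by a fixed rule. This produces a matrix $\Psi=[\Psi_1,\dots,\Psi_r]$ with $rq$ orthonormal columns. Let $\|\cdot\|_4$ be the Schatten $4$-norm, so that $\|X\|_4^4=\|X^\top X\|^2$.

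**Lemma 6.4.** *With probability at least $1-e^{-N}$, the following hold for every seed and every sequence of $r\le N$ probes. Write $M=[M_1,\dots,M_r]\doteq W\Psi$.*

1. *We have $\|M\|_{\rm op}\le C\sqrt L$.*
2. *If $r\le\sqrt N$, then $M^\top M-I=E_1+E_2$ with $\|E_1\|_{\rm op}\le C\sqrt LN^{-1/4}$ and $\|E_2\|\le CL$.*
3. *For all $v_1,\dots,v_r$ in the unit ball of $\mathbb R^q$, we have $\|[M_1v_1,\dots,M_rv_r]\|_4\le6N^{1/4}$.*

*Proof.* Fix the seed and the grid parameters, for which there are $e^{O(NL)}$ choices. Each column of $\Psi$ is determined by the earlier columns of $M$. So $M$ has i.i.d. $\mathcal N(0,1/N)$ entries.

Part 1 follows from Gaussian concentration with deviation $C\sqrt L$.

For part 2, the set of matrices $M_0$ with $\|M_0^\top M_0-I\|_{\rm op}\le C\sqrt{rq/N}$ has probability at least $\frac12$. By isoperimetry, $M$ is within Frobenius distance $C\sqrt L$ of this set, with probability at least $1-e^{-C^2NL/2}$. Now expand $M^\top M$.

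For part 3, fix the vectors $v_j$. The norm has mean at most $2N^{1/4}$, and exceeds $3N^{1/4}$ with probability at most $e^{-N^{3/2}/2}$. Take a union bound over a product of $\frac12$-nets, which has $5^{rq}=e^{O(NL)}$ elements. ∎

Assume this event from now on. Since $\|W\|_{\rm inj}\le C$, Lemma 6.3 lets us replace a point $y$ of the curve by an orbit point at a cost of $O(N^{-J-2})$ in both $y^{\otimes p}$ and $Wy^{\otimes p}$. We absorb these errors into constants.

### 6.3 Failures Are Sparse

Fix $t\ge n$ and a scale $\ell\ge1.3^n/2$. A *window* is an interval of length $R/2\ell\le N^{-2}$. A *pool* is a set of $t$-regular parameters in one window, all with $\ell\le\ell_t(s)<2\ell$, at mutual distance at least $N^{C_3}/\ell$.

By Lemma 6.2, we can choose $C_3$ independently of $R$ so that distinct members of a pool have overlap at most $C\tau$ at all times in $[t-\log_2N-3,\,t]$. Write $x_j^a$ for the position of member $a$ at time $j$.

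**Lemma 6.5.** *A pool of size $r\le N$ satisfies $\sum_{a,b}\langle x_j^a,x_j^b\rangle^2\le CL^2r$ for $j\in\{t-1,t\}$.*

*Proof.* Let $X_j$ and $\Phi_j$ have columns $x_j^a$ and $(x_j^a)^{\otimes p}$. The sum in question is $\|X_j\|_4^4$. The overlap bound gives $\|\Phi_j\|_4^4\le r+C\tau^2\|X_j\|_4^4$.

Use one probe per member. Part 1 of Lemma 6.4 and (6.1) give $\|X_{j+1}\|_4\le C\sqrt L(\|\Phi_j\|_4+1)$. Since $L\tau=o(1)$,
$$\|X_{j+1}\|_4^4\le CL^2r+\tfrac12\|X_j\|_4^4.$$
Iterate this from the trivial bound $r^2$. ∎

**Lemma 6.6.** *Fewer than $\sqrt N$ members of a pool fail to pass at time $t$.*

*Proof.* Otherwise, take $r=\lfloor\sqrt N\rfloor$ such members, with pairs $\phi_a,\psi_a$ violating (6.2). For each member, form a probe that approximates the points $z=0,\frac1N,\dots,\frac JN$ of its magnified curve, and the at most $2p$ other values of $z$ appearing in $\phi_a$ and $\psi_a$.

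By part 2 of Lemma 6.2, finite differences recover each $a_j$ up to $O(1/N)$. So every factor of $\phi_a$ and $\psi_a$ is within $O(1/N)$ of the span of the probe's endpoints. Moving the factors into this span gives tensors $\tilde\phi_a,\tilde\psi_a$ in the range of $\Psi$ for which the left side of (6.2) exceeds $\tau/2$. Since $\|E_1\|_{\rm op}=o(\tau)$, it follows that $\|E_2\Psi^\top\tilde\phi_a\|\ge\tau/4$.

At least $r/p$ of the tensors $\phi_a$ have the factor $x_t^a$ in the same position. Their Gram matrix is the entrywise product of the Gram matrix of these $x_t^a$ with a positive semidefinite matrix whose diagonal is at most $1$. By the Schur product theorem and Lemma 6.5, its operator norm is at most $CL\sqrt r$. Summing over these members gives
$$r\tau^2\le C\|E_2\|^2L\sqrt r\le CL^3\sqrt r.$$
The left side has order $N^{0.3}$ and the right side is $O(N^{0.28})$, a contradiction. ∎

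**Lemma 6.7.** *There is a constant $C_4$ such that fewer than $2N^2$ members of a pool have $|\langle\theta,W(x_t^a)^{\otimes p}\rangle|>C_4\sqrt{L/N}$.*

*Proof.* Otherwise, restrict to $N^2$ such members for which this quantity has the same sign. We will select $N$ of them for which Lemma 6.5 holds at time $t$ without the factor $L^2$.

Put $\phi_a\doteq(x_{t-1}^a)^{\otimes p}$, and let $S$ be the average of $\phi_a\phi_a^\top$. Averaging Lemma 6.5 over subsets of size $N$ shows that the mean squared overlap of distinct members at time $t-1$ is at most $CL^2/N$. Hence $\|S\|^2\le C\tau^2L^2/N$. For any subspace $U$ of dimension at most $Nq$, the average of $\|P_U\phi_a\|^2$ is therefore at most $\sqrt{Nq}\,\|S\|\le C\tau L^{3/2}$.

Using Markov's inequality, choose $N$ distinct members in turn, with one probe each. Choose each so that $\|P_U\phi_a\|^2\le C\tau L^{3/2}$, where $U$ is the span of the earlier blocks of $\Psi$. The matrix $\Phi$ of the selected tensors then decomposes as
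$$\Phi=[\Psi_1v_1,\dots,\Psi_Nv_N]+E,\qquad\|v_j\|\le1,\qquad\|E\|^2\le CN\tau L^{3/2},$$
where the columns of $E$ lie in the range of $\Psi$.

Write $\Phi^\top\Phi=I+Z$. Lemma 6.5 gives $\|Z\|^2\le CN\tau^2L^2$. Since $E^\top E\preceq4I+2Z$,
$$\|E\|_4^4\le4\|E\|^2+2\|E\|_4^2\|Z\|,\qquad\text{so}\qquad\|E\|_4^4\le8\|E\|^2+4\|Z\|^2.$$
By part 1 of Lemma 6.4, $\|WE\|_4^4\le CN\tau L^{7/2}\le N$. Part 3 then gives $\|W\Phi\|_4\le7N^{1/4}$. After adding the signal and normalizing, the selected members satisfy $\|X_t\|_4^4\le CN$.

Let $\bar\phi$ be the average of $(x_t^a)^{\otimes p}$ over the selected members. Then $\|\bar\phi\|^2\le N^{-2}\|X_t\|_4^4\le C/N$. Part 1 of Lemma 6.4 gives $\|W\bar\phi\|\le C\sqrt{L/N}$. But $|\langle\theta,W\bar\phi\rangle|>C_4\sqrt{L/N}$, a contradiction for large $C_4$. ∎

### 6.4 Proof of Theorem 6.1

Generate the initial point as $x_0(s)$, with a uniformly random great circle and $s$ uniform in $[0,2\pi)$. Condition on the circle. Say that a $t$-regular $s$ *fails at time $t$* if it does not pass, or if $|\langle\theta,Wx_t(s)^{\otimes p}\rangle|>C_4\sqrt{L/N}$.

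First let $t<n$. Use single probes whose orbits have length $t$ and start from a grid on the circle with the same mesh as $\mathbb G$. There are $e^{O(L)}$ such probes. With probability at least $1-e^{-L}$, all of them satisfy $\|M^\top M-I\|_{\rm op}\le\tau/4$ and $\|\theta^\top M\|\le C\sqrt{L/N}$. Enlarge $C_4$ if necessary. The approximation used in Lemma 6.6 then shows, by induction on $t$, that no $s$ fails before time $n$.

Now let $n\le t\le e^L$. By Lemma 6.2, the speed $\ell_t(s)$ of a $t$-regular $s$ lies in one of $O(e^L)$ dyadic ranges $[\ell,2\ell)$. Fix a range and a window. By Lemmas 6.6 and 6.7, a maximal pool of failing parameters has at most $3N^2$ members. The failing parameters with speed in this range therefore occupy at most a fraction $12N^{C_3+2}/R$ of the window.

Summing over times and ranges, the fraction of $s$ that ever fail is at most $Ce^{2L}N^{C_3+2}/R$. This is at most $e^{-L}$ for $C_R=C_3+6$.

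If $s$ never fails, then $\|h(x_t)\|\ge\frac12$ for all $t\le e^L$, and
$$|\langle\theta,x_{t+1}\rangle|\le\eta\doteq2(C_4+1)\sqrt{L/N}.$$
The same bound holds for $x_0$ with probability at least $1-e^{-L}$.

The constant $C_4$ is the same for every $\chi$ satisfying (6.1). Take $\chi(z)=\lambda\eta^p\chi_0(z/\eta)$, where $\chi_0$ is a fixed smooth compactly supported function equal to $z^p$ on $[-1,1]$. Then (6.1) holds if $\lambda\le c(N/L)^{(k-2)/2}$ with $c$ small. Since $\chi(z)=\lambda z^p$ for $|z|\le\eta$, the orbit of $F$ coincides with that of Algorithm 2 up to time $e^L$. Adding the error probabilities completes the proof. ∎

## References

[BGJ20] G. Ben Arous, R. Gheissari, A. Jagannath. Algorithmic thresholds for tensor PCA. *Ann. Probab.*, 2020.

[BLM13] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford, 2013.

[BM11] M. Bayati, A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Trans. Inf. Theory*, 2011.

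[BMNW23] A. Bandeira, A. Maillard, R. Nickl, S. Wang. On free energy barriers in Gaussian priors and failure of cold start MCMC for high-dimensional unimodal distributions. *Phil. Trans. R. Soc. A*, 2023.

[Bol14] E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.*, 2014.

[CD09] N. Chernov, D. Dolgopyat. Brownian Brownian motion I. *Mem. AMS*, 2009.

[CMZ23] Z. Chen, E. Mossel, I. Zadik. Almost-linear planted cliques elude the Metropolis process. *SODA*, 2023.

[DS26a] A. Das, T. Schramm. Averaged annealed Markov chains achieve the algorithmic threshold for tensor PCA, Part I: Glauber dynamics. arXiv:2610.16705.

[DS26b] A. Das, T. Schramm. Averaged annealed Markov chains achieve the algorithmic threshold for tensor PCA, Part II: Langevin dynamics. arXiv:2610.38206.

[Geb41] H. Gebelein. Das statistische Problem der Korrelation als Variations- und Eigenwertproblem. *ZAMM*, 1941.

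[HHYC22] J. Huang, D. Z. Huang, Q. Yang, G. Cheng. Power iteration for tensor PCA. *JMLR*, 2022.

[HSS15] S. Hopkins, J. Shi, D. Steurer. Tensor principal component analysis via sum-of-squares proofs. *COLT*, 2015.

[IK10] R. Impagliazzo, V. Kabanets. Constructive proofs of concentration bounds. *RANDOM*, 2010.

[Lit74] W. Little. The existence of persistent states in the brain. *Math. Biosci.*, 1974.

[Mar86] K. Marton. A simple proof of the blowing-up lemma. *IEEE Trans. Inf. Theory*, 1986.

[OTR21] M. Ouerfelli, M. Tamaazousti, V. Rivasseau. Selective multiple power iteration: from tensor PCA to gradient-based exploration of landscapes. arXiv:2112.12306.

[RM14] E. Richard, A. Montanari. A statistical model for tensor PCA. *NeurIPS*, 2014.

[Unr07] D. Unruh. Random oracles and auxiliary input. *CRYPTO*, 2007.

[Ver18] R. Vershynin. *High-Dimensional Probability.* Cambridge, 2018.

[WZ24] Y. Wu, K. Zhou. Sharp analysis of power iteration for tensor PCA. *JMLR*, 2024.

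[Yom87] Y. Yomdin. Volume growth and entropy. *Israel J. Math.*, 1987.

## Appendix A: Proof of Lemma 3.2

Write $b\doteq\sqrt k\beta$, and let $\mathbb E_h$ denote expectation under $\nu_\beta(h)$.

**Part 1.** Comparing $f$ with the $f_\alpha$ that attains the maximum at $y$ gives $\sum_i(f(y)-f(y^{\sim i}))_+^2\le4/N$. So (F1) applies conditionally on $h$.

We also have $\mathrm{KL}(\nu_\beta(h')\|\nu_\beta(h))\le b^2N\|h-h'\|^2/2$. By (F1) and the variational formula for relative entropy, $\mathbb E_{h'}f-\mathbb E_hf\le2b\|h-h'\|$. Thus $h\mapsto\mathbb E_hf$ is Lipschitz. Combining (F1) with Gaussian concentration gives $\mathbb Ee^{s(f-\mathbb Ef)}\le e^{Cs^2/N}$ for $s\ge0$, and the tail bound follows.

**Part 2.** Put $\varphi(a,v)\doteq\mathbb E\tanh(b(a+\sqrt vZ))$ with $Z\sim\mathcal N(0,1)$. Then $\sqrt N\mathbb Ey_i=\varphi(\sqrt N\mu_i,\Sigma_{ii})$. Since $\varphi(0,v)=0$ and $\varphi$ is $b$-Lipschitz in $a$, we get $\|\mathbb Ey\|\le b\|\mu\|$.

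For any $f$, we have $|\partial_{h_i}\mathbb E_hf|\le b|\mathbb E_h\mathsf D_if|$. The Efron–Stein and Gaussian Poincaré inequalities therefore give
$$\operatorname{Var}f(y)\le\frac CN\,\mathbb E\|\mathsf Df(y)\|^2.$$
Linear $f$ gives the bound on $\mathrm{Cov}(y)$.

Now take $f=\langle T,y^{\otimes j}\rangle$ with $T$ symmetric, $\|T\|=1$ and $2\le j\le p$. By (3.1), $\|\mathsf Df\|\le j\|T[y]\|+C/\sqrt N$. Moreover, $\mathbb E\|T[y]\|^2\le\|\mathbb Eyy^\top\|_{\rm op}\le C\Delta^2$. Hence $\|\mathrm{Cov}(y^{\otimes j})\|_{\rm op}\le C\Delta^2/N$.

**Part 3.** Let $K_j\doteq\mathbb Ey^{\otimes j}-\mathbb Ey\otimes\mathbb Ey^{\otimes(j-1)}$. This is a cross-covariance, so
$$\|K_j\|^2\le\operatorname{Tr}\mathrm{Cov}(y)\cdot\|\mathrm{Cov}(y^{\otimes(j-1)})\|_{\rm op}.$$
The right side is at most $C/N$ for $j=2$, and at most $C\Delta^2/N$ for $j\ge3$. For $p\ge3$, the claim follows from $\|\mathbb Ey\|\le\min\{1,C\Delta\}$ and
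$$\mathbb Ey^{\otimes p}-(\mathbb Ey)^{\otimes p}=\sum_{j=2}^p(\mathbb Ey)^{\otimes(p-j)}\otimes K_j.$$

For $p=2$, the diagonal entries of $\mathrm{Cov}(y)-I/N$ are $-(\mathbb Ey_i)^2$, and their squares sum to at most $\|\mathbb Ey\|^2/N$. By Gaussian interpolation, the off-diagonal entries have size at most $b^2|\Sigma_{ij}|/N$. These two bounds prove the claim.

**Part 4.** The function $\varphi$ solves the heat equation, so its second derivatives are bounded. Since $\varphi(0,v)=0$,
$$|\varphi(a,v)-a\,\partial_a\varphi(0,1)|\le C\big(a^2+(v-1)^2\big).$$
Apply this with $(a,v)=(\sqrt N\mu_i,\Sigma_{ii})$, multiply by $|x_i|/\sqrt N=1/N$, and sum over $i$. ∎
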